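# A short proof of the Weihrauch classification of Frostman's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly and Fouché classified the problem of finding a Frostman measure on a closed subset of $[0,1]$. It is Weihrauch equivalent to $\mathrm C_{\mathbb N}\times \mathrm C_{[0,1]}$, and to $\lim$ if the support must be the whole set. We give a short, direct proof. Both upper bounds follow from one inequality for distribution functions. The main lower bound is obtained by writing the input into the parities of decimal digits.

## 1. Introduction

Let $s\in[0,1]$. An *$s$-Frostman measure* is a nonzero Borel measure $\mu$ on $[0,1]$ with $\mu(B(x,r))\le r^s$ for all $x,r\in[0,1]$. Consider two problems whose input is a closed set $A\subseteq[0,1]$ and a number $s\in[0,1]$.

- $\mathrm{Frost}$: find an $s$-Frostman measure $\mu$ with $\operatorname{supp}\mu\subseteq A$.
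- $\mathrm{StrictFrost}$: find an $s$-Frostman measure $\mu$ with $\operatorname{supp}\mu=A$.

Each problem is defined on all pairs $(A,s)$ that have a solution. The following is the main result of [8].

**Theorem (Pauly–Fouché).**
$$\mathrm{Frost}\equiv_{\rm W}\mathrm C_{\mathbb N}\times\mathrm C_{[0,1]}\qquad\text{and}\qquad \mathrm{StrictFrost}\equiv_{\rm W}\lim .$$

### Previous work

The only proof I know is that of [8]; comparisons below refer to its arXiv version. For the upper bounds, it classifies two auxiliary problems about flows on infinite trees, applies the max-flow min-cut theorem, and converts flows to measures. For the lower bound on $\mathrm{Frost}$, it uses Shmerkin's computable surjection of $[0,1]$ whose fibres all have Hausdorff dimension 1. It then needs Frostman's lemma, to see that the resulting instances have solutions, and the equivalence of choice and unique choice on $\mathbb N$.

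In related work, Reimann [9] proved Frostman's lemma using algorithmic randomness, Marcone and Valenti [7] classified Hausdorff and Fourier dimension, and Gruner and Reimann [6] analysed Besicovitch's theorem on subsets of finite measure.

### What is new

The contribution is the proof in Sections 3 and 4. It uses no flows, no duality theorem, no Hausdorff dimension and no unique choice. It assumes neither Frostman's lemma nor any lemma of [8]. Apart from textbook facts, it quotes only standard descriptions of the two benchmark degrees.

The proof also gives an explicit Frostman measure with full support, formula (3). This supplies a step missing from the maximal-flow argument, since a maximal flow need not have full support (Remark 3).

Several ideas are borrowed. Using Hausdorff content as a distribution function is, I believe, a folklore proof of Frostman's lemma on the line. Averaging measures to enlarge the support is standard. From [8] I keep the ideas of guessing a lower bound on the mass and of coding an integer by a scale, and Section 4.2 is a small variation of their argument. Free digits also underlie Shmerkin's construction as presented there.

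## 2. Conventions

We use the representations of [8].

- An open subset of $\mathbb R$ is named by a list of rational open intervals whose union it is.
- A closed set is named by a name of its complement. Equivalently, in any of our spaces, it is named by a procedure that semidecides non-membership.
- A measure $\mu$ is named by a procedure that, given an open set $U$, lists the rationals below $\mu(U)$. In particular, "$\mu(U)>0$" is semidecidable.

Procedures may use oracles, and all computations are uniform in the given names. The reduction $f\le_{\rm W}g$ means that $f$ can be computed with one call to $g$, whichever valid answer that call returns.

We regard measures on $[0,1]$ as measures on $\mathbb R$. The Frostman inequality then holds for all $x\in\mathbb R$ and $r>0$: move the centre to the nearest point of $[0,1]$, and for $r>1$ note that the total mass is at most 1.

Closed choice $\mathrm C_X$ asks for a point in a given nonempty closed subset of $X$. The problem $\lim$ asks for the limit of a convergent sequence in $\mathbb N^{\mathbb N}$. The problem $\mathrm{EC}$ asks for the characteristic function of an enumerated subset of $\mathbb N$. We quote two standard facts, neither of which concerns measures.

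**(W1)** $\mathrm C_{[0,1]}\equiv_{\rm W}\mathrm C_{2^{\mathbb N}}$ and $\mathrm C_{\mathbb N\times[0,1]^{\mathbb N}}\le_{\rm W}\mathrm C_{\mathbb N}\times\mathrm C_{2^{\mathbb N}}$ [2, Corollary 4.6 and Proposition 4.8].

**(W2)** $\lim\equiv_{\rm W}\mathrm{EC}$ [4].

## 3. Upper bounds

Fix $(A,s)$. For compact $K\subseteq[0,1]$, define the Hausdorff content
$$h_s(K)=\inf\sum_i r_i^{\,s},$$
where the infimum is over finite covers of $K$ by open balls $B(x_i,r_i)$ with rational centres and positive rational radii. This function is monotone and subadditive, is at most 1, and vanishes on $\emptyset$. For $p,q\in\mathbb Q$ put
$$c(p,q)=h_s(A\cap[p,q]),$$
so that $c(p,q)=0$ if $q<p$. We need two properties.

**(a)** *The relation $c(p,q)<t$ is semidecidable.* Search for a cover with $\sum r_i^s<t$. By compactness, finitely many balls cover $A\cap[p,q]$ exactly when they cover $[p,q]$ together with finitely many of the intervals listed in the complement of $A$.

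**(b)** *If $\nu$ is $s$-Frostman with support in $A$, then $\nu([p,q])\le c(p,q)$.* Sum the Frostman inequality over a cover.

Call a function $F\colon\mathbb Q\to[0,1]$ *feasible* if
$$0\le F(q)-F(p)\le c(p,q)\qquad\text{for all rationals }p<q. \tag{1}$$

**Lemma.**

(i) For each $a\in\mathbb Q$, the function $c(a,\cdot)$ is feasible.

(ii) From a nonconstant feasible $F$ one can compute an $s$-Frostman measure $\mu_F$ with support in $A$ such that, for all reals $u<v$,
$$\mu_F((u,v))=\sup\{F(q)-F(p): u<p<q<v\}. \tag{2}$$

*Proof.* (i) Use monotonicity and subadditivity of $h_s$, together with the inclusions $[a,p]\subseteq[a,q]\subseteq[a,p]\cup[p,q]$.

(ii) Let $\mu_F$ be the Lebesgue–Stieltjes measure of the nondecreasing right-continuous function $x\mapsto\inf_{q>x}F(q)$. It satisfies (2), so it is nonzero.

If $(u,v)$ misses $A$, then every increment in (2) is zero by (1). Hence the support lies in $A$. If $(u,v)=B(x,r)$, then each $[p,q]\subset(u,v)$ lies in a rational ball of radius at most $r$. Hence every increment in (2) is at most $r^s$.

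Finally, apply (2) to the components of an open set $U$. It shows that $\mu_F(U)$ is the supremum of $\sum_i(F(q_i)-F(p_i))$ over finite disjoint families of rational intervals $[p_i,q_i]\subset U$. These families can be listed from a name of $U$, so we obtain a name of $\mu_F$. ∎

### 3.1 $\mathrm{Frost}\le_{\rm W}\mathrm C_{\mathbb N}\times\mathrm C_{[0,1]}$

Given an instance $(A,s)$, consider the set
$$\{(n,F)\in\mathbb N\times[0,1]^{\mathbb Q}:\ F\text{ is feasible and }F(2)-F(-1)\ge2^{-n}\}.$$
By (a), non-membership is semidecidable, so we can compute this set as a closed set. It is nonempty: $F=c(0,\cdot)$ is feasible, and $F(2)-F(-1)=c(0,2)>0$ by (b). Use (W1) to choose a member $(n,F)$, and output $\mu_F$. ∎

### 3.2 $\mathrm{StrictFrost}\le_{\rm W}\lim$

By (a) and (W2), one call to $\lim$ decides $c(p,q)<t$ for all rational $p,q,t$. We can therefore compute $c$. Enumerate the rationals as $a_1,a_2,\dots$ and compute
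$$F=\sum_{n\ge1}2^{-n}\,c(a_n,\cdot). \tag{3}$$
This is an average of feasible functions, so it is feasible.

By assumption, some $s$-Frostman measure $\nu$ has support $A$. Let $(u,v)$ be any interval meeting $A$. Choose rationals $p,a_n,q$ with $u<p<a_n<q<v$ such that $(a_n,q)$ meets $A$. Every term of (3) is nondecreasing and $c(a_n,p)=0$, so (b) gives
$$F(q)-F(p)\ \ge\ 2^{-n}c(a_n,q)\ \ge\ 2^{-n}\nu([a_n,q])\ >\ 0 .$$
Thus $F$ is nonconstant, and $\mu_F((u,v))>0$ by (2). Hence $\mu_F$ is an $s$-Frostman measure with support exactly $A$. ∎

## 4. Lower bounds

### 4.1 $\mathrm C_{\mathbb N}\times\mathrm C_{[0,1]}\le_{\rm W}\mathrm{Frost}$

By (W1), it suffices to find a point of $N\times P$, given nonempty closed sets $N\subseteq\mathbb N$ and $P\subseteq2^{\mathbb N}$.

**The instance.** A *code* of $(n,x)\in\mathbb N\times2^{\mathbb N}$ is a real number with decimal expansion
$$0.\underbrace{0\cdots0}_{n}\,d_0d_1d_2\cdots,\qquad d_i\in\{1,\dots,8\},\quad d_i\equiv x_i \pmod 2 .$$
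Let $A$ consist of $0$ and all codes of members of $N\times P$. Let $s=1/2$.

We can semidecide that a digit sequence is neither $000\cdots$ nor the expansion of such a code. We wait for a 9, for a 0 after a nonzero digit, or for a prefix showing that $n\notin N$ or $x\notin P$. The remaining sequences form an effectively compact set, and $A$ is its image under a computable map. So we can compute $A$ as a closed set.

For a word $w$ of $k$ digits, let $I_w=(0.w,\ 0.w+10^{-k})$. No code is a terminating decimal. Therefore a code lies in the open interval $I_w$ exactly when its expansion begins with $w$.

**A solution exists.** Fix $(n,x)\in N\times P$. Choose the $d_i$ independently, each uniformly among the four allowed digits of the required parity. The law $\nu$ of the resulting code has support in $A$, and $\nu(I_w)\le4^{\,n-|w|}$.

A ball $B$ of radius $r\in(10^{-k-1},10^{-k}]$ meets at most three intervals $I_w$ with $|w|=k$. Since $\sqrt{10}<4$,
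$$\nu(B)\le3\cdot4^{\,n-k}\le4^{\,n+2}\cdot 4^{-k-1}\le4^{\,n+2}\,r^{1/2}.$$
So $4^{-n-2}\nu$ is a $\tfrac12$-Frostman measure.

**Decoding any solution.** Let $\mu$ be any $\tfrac12$-Frostman measure with support in $A$. It has no atom at $0$, so it is carried by the codes. Search for a word $w=0^nd$, with $n\in\mathbb N$ and $d\in\{1,\dots,8\}$, such that $\mu(I_w)>0$. Then repeatedly extend $w$ by a digit in $\{1,\dots,8\}$, keeping $\mu(I_w)>0$. Each search ends, because positivity is semidecidable and
$$A\cap I_w\subseteq I_{w1}\cup\dots\cup I_{w8}.$$

This produces the digits of a code. The code lies in $A$, because $A$ is closed and meets every chosen interval. Its leading zeros and the parities of its remaining digits give a member of $N\times P$. ∎

### 4.2 $\lim\le_{\rm W}\mathrm{StrictFrost}$

By (W2), it suffices to decide a set $E\subseteq\mathbb N$ from an enumeration of it. Put
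$$J_n=(2^{-2n-2},2^{-2n-1}),\qquad A=[0,1]\setminus\bigcup_{n\in E}J_n .$$
The enumeration gives a name of $A$. This set is the closure of its interior. So half of Lebesgue measure, restricted to $A$, has support $A$ and is $s$-Frostman for every $s\in[0,1]$.

For any $\mu\in\mathrm{StrictFrost}(A,\tfrac12)$, we have $n\notin E$ if and only if $\mu(J_n)>0$. We can thus enumerate the complement of $E$ as well as $E$, and so decide $E$. ∎

This completes the proof of the Theorem.

## 5. Remarks

**1. Frostman's lemma is a by-product.** The Lemma and (b) show that a closed set $A\subseteq[0,1]$ carries an $s$-Frostman measure if and only if $h_s(A)>0$. In particular, it does so whenever $s<\dim_{\mathcal H}A$.

**2. Other exponents, and sets of dimension 1.** The hard instances in [8] have dimension 1. The Theorem does not require this, but a change of base recovers it.

In Section 4.1, use base $2k+2$ at position $k\ge1$, with allowed digits $1,\dots,2k$ after the leading zeros. Intervals of level $k$ then have length $\ell_k=1/(2^k(k+1)!)$ and $\nu$-mass at most $n!/k!$. For a ball $B$ of radius $r\in(\ell_{k+1},\ell_k]$,
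$$\frac{\nu(B)}{r^s}\le 3\,n!\,\frac{(2^{k+1}(k+2)!)^s}{k!},$$
which is bounded in $k$ for each $s<1$. So $A$ carries an $s$-Frostman measure for every $s<1$, and has dimension 1. The decoding is unchanged for $s>0$.

Both equivalences therefore hold with $s$ fixed at any computable value in $(0,1)$, even when restricted to sets of dimension 1.

**3. A maximal flow need not have full support.** For $A=[0,1]$ and $s=1/2$, the network in [8] is the binary tree of dyadic intervals, with capacity $2^{-k/2}$ at depth $k$. Send one unit from the root, splitting it equally at even depths and sending it all left at odd depths. The nonzero values at depth $k$ are $2^{-\lceil k/2\rceil}$, so the capacities are respected. The root is saturated, so the flow is maximal. Yet the associated measure vanishes on $(1/4,1/2)$. The averaging in (3) is what ensures full support in our proof.

## Appendix. The degree of Hausdorff dimension

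For completeness we also derive the side result $\dim_{\mathcal H}\equiv_{\rm W}\lim\star\lim$ of [8], for closed subsets of $[0,1]$. It is not used above, and the argument follows the same general plan as [8].

We quote two facts. First, $\lim\star\lim$ is equivalent to deciding a set $E\subseteq\mathbb N$ given by a $\Sigma^0_2$ definition relative to the input [3]. Second, for $D\subseteq\{1,2,\dots\}$, the set
$$K_D=\Big\{\sum_{k\in D}\varepsilon_k2^{-k}:\varepsilon_k\in\{0,1\}\Big\}$$
has Hausdorff dimension $\liminf_m|D\cap[1,m]|/m$ [1, §§1.3–1.4].

*Upper bound.* By (a), the statement $h_t(A)=0$ is $\Pi^0_2$. It implies $\dim_{\mathcal H}A\le t$, and its negation implies $\dim_{\mathcal H}A\ge t$. Deciding it for all rational $t\in(0,1)$ computes the dimension by bisection.

*Lower bound.* The real $\alpha=\sum_{n\in E}2\cdot3^{-n-1}$ computes $E$. Enumerate the rationals in $(0,1)$ as $q_0,q_1,\dots$. The statement $q_i<\alpha$ is $\Sigma^0_2$. It is therefore equivalent to the finiteness of a set $T_i\subseteq\mathbb N$ that is uniformly decidable from the input. The decidable set
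$$D_i=\{\lceil j/q_i\rceil:j\ge1\}\setminus\bigcup_{t\in T_i}[t,t^2]$$
has lower density $q_i$ if $T_i$ is finite, and $0$ otherwise.

The set $A=\bigcup_i2^{-i}K_{D_i}$ is compact, and truncating the union and the sums computes it in the Hausdorff metric. By countable stability of dimension [5], $\dim_{\mathcal H}A=\sup_i\dim_{\mathcal H}K_{D_i}=\alpha$. ∎

## References

1. C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.
2. V. Brattka, M. de Brecht and A. Pauly, Closed choice and a uniform low basis theorem, *Ann. Pure Appl. Logic* 163 (2012). arXiv:1002.2800.
3. V. Brattka, G. Gherardi and A. Marcone, The Bolzano–Weierstrass theorem is the jump of weak Kőnig's lemma, *Ann. Pure Appl. Logic* 163 (2012).
4. V. Brattka, G. Gherardi and A. Pauly, Weihrauch complexity in computable analysis, in *Handbook of Computability and Complexity in Analysis*, Springer, 2021. arXiv:1707.03202.
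5. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, 2014.
6. E. Gruner and J. Reimann, A Baire category approach to Besicovitch's theorem and measure regularity, 2026. arXiv:2602.00940.
7. A. Marcone and M. Valenti, Effective aspects of Hausdorff and Fourier dimension, 2021. arXiv:2108.06941.
8. A. Pauly and W. L. Fouché, How constructive is constructing measures?, *J. Logic and Analysis* 9 (2017), c3. arXiv:1409.3428.
9. J. Reimann, Effectively closed sets of measures and randomness, *Ann. Pure Appl. Logic* 156 (2008). arXiv:0804.2656.
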